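# Finite topological rank without canonical independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a Roelcke precompact Polish group is topologically finitely generated if and only if its Bohr compactification is. If it has no nontrivial compact quotient, two generators suffice. For automorphism groups of ω-categorical structures, this answers the main question of Kaplan and Simon on topological rank. They proposed to settle it through the conjecture that every ω-categorical structure has an ω-categorical expansion with a canonical independence relation. We disprove that conjecture. We also show that a structure homogeneous in one ternary relation can have no ω-categorical expansion with a stationary weak independence relation.

## 1. Introduction

The *topological rank* $\operatorname{rk}G$ of a topological group is the least size of a set generating a dense subgroup. The group is *Roelcke precompact* if, for every identity neighbourhood $U$, there is a finite set $E$ with $G=UEU$. The Roelcke precompact Polish groups are exactly the automorphism groups of separably categorical metric structures [BT]. They include the automorphism groups of all countable ω-categorical structures.

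Let $\pi:G\to bG$ be the Bohr compactification, that is, the universal continuous homomorphism with dense image in a compact group. Clearly $\operatorname{rk}bG\le\operatorname{rk}G$. For Roelcke precompact Polish groups $\pi$ is onto [BY], so $bG$ is the largest compact quotient. If $G=\operatorname{Aut}(M)$ with $M$ ω-categorical, then $bG$ is the group induced on $\operatorname{acl}^{\rm eq}(\varnothing)$, and its rank can be infinite [KS].

### Previous results

Dense 2-generated subgroups were found in many particular automorphism groups, by Macpherson, Solecki, Kechris–Rosendal, Darji–Mitchell, Kwiatkowska–Malicki and others; see the introduction of [KS]. The strongest general results we know are due to Kaplan and Simon [KS]. They introduced *canonical independence relations* (CIRs) and proved:

1. If an ultrahomogeneous structure has a CIR, its automorphism group has a *cyclically dense conjugacy class*: some set $\{\sigma^{-n}g\sigma^n:n\in\mathbb Z\}$ is dense.
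2. If $M^+$ is an ω-categorical expansion of $M$ and $\operatorname{Aut}(M)$ has no nontrivial compact quotient, then $\operatorname{rk}\operatorname{Aut}(M)\le\operatorname{rk}\operatorname{Aut}(M^+)+2$.

They asked whether $\operatorname{Aut}(M)$ has finite rank whenever $M$ is ω-categorical and there is no nontrivial compact quotient. They also conjectured that every ω-categorical structure has an ω-categorical expansion with a CIR [KS, Conjecture 7.1]. This would have given the bound $4$.

A *stationary weak independence relation* (SWIR), introduced by Li [Li], is a CIR that is stationary over every finite base [KSW, Remark 2.5]. Kwiatkowska, Sullivan and Winkel constructed SWIR expansions of many Fraïssé structures and asked about their existence in general [KSW, Question 1.3]. Bernert, Sullivan, Winkel and Yang asked whether every ω-categorical Fraïssé structure has an ω-categorical Fraïssé expansion with a SWIR [BSWY, Question 8.1]. The question is repeated in [S].

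### New results

**Theorem A.** *Let $G$ be a Roelcke precompact Polish group and let $1\le r<\infty$. If $\operatorname{rk}bG\le r$, then $\operatorname{rk}G\le r+1$. In particular:*

- *$G$ is topologically finitely generated if and only if $bG$ is;*
- *if $G$ has no nontrivial compact quotient, it has a dense 2-generated subgroup.*

The number two is optimal. A group of rank at most one is abelian, and an abelian Roelcke precompact Polish group is compact.

The next two theorems show that the proposed route to Theorem A is closed.

**Theorem B.** *There is a countable ω-categorical structure $M$ such that, for every ω-categorical expansion $M^+$, the group $\operatorname{Aut}(M^+)$ has no cyclically dense conjugacy class. Hence no such expansion has a CIR, and the Kaplan–Simon conjecture is false.*

**Theorem C.** *The generic binary-branching meet-tree is homogeneous in a language with one ternary relation. None of its ω-categorical Fraïssé expansions has a SWIR, even a local one.*

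We do not decide whether $r+1$ can be replaced by $r$ in Theorem A when $r\ge2$, or whether the structure in Theorem B can be homogeneous in a finite relational language.

### Method

To prove Theorem A, we write $G=\operatorname{Aut}(M)$ and build an isomorphic copy of $M$ from an iterated ultrapower indexed by an ordered field. Two groups act on this copy: a group of nonstandard elements of $G$, and a group $H$ of symmetries of the ultrapower. The $H$-conjugates of one suitable nonstandard element $g$ generate everything up to a compact quotient. A relation in the affine group of the field then lets us recover both $H$ and $g$ from two elements.

Iterated ultrapowers are classical [CK, §6.5]. Lemma 2.2 is a form of the covering argument for weak generic types of Newelski and Petrykowski [NP], and its use here was suggested by Hanson's work on generating Lascar strong automorphisms [H]. Storing countably many permutations on disjoint supports is a familiar device; see [Ga]. Lemmas 5.1 and 6.1 develop Kaplan and Simon's observation that the dense meet-tree has no CIR.

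## 2. An iterated ultrapower

Sections 2–4 prove Theorem A. By [BT], we may assume that $G=\operatorname{Aut}(M)$, where $M$ is a separably categorical metric structure with bounded metric $d$, in a countable relational language $\mathcal L$. Give $M^n$ the maximum metric. Let $S_n$ be the compact space of $n$-types of $\operatorname{Th}(M)$, and write $\theta(a)\in S_n$ for the $\mathcal L$-type of $a$.

We use the continuous Ryll-Nardzewski theorem [BBHU, §12] in the following form. Every type in $S_n$ is realised in $M$, and
$$
\partial(\theta(a),\theta(b))=\inf_{g\in G}d(ga,b) \tag{2.1}
$$
defines a metric inducing the topology of $S_n$. A reader interested only in classical structures can take $d$ discrete and each $S_n$ finite.

### 2.1. The construction

Define a classical many-sorted structure $V$ with sorts $G,M,X_0,X_1,\dots$. Here $X_n$ is the set of all finite sets of relations on the preceding sorts $G,M,X_0,\dots,X_{n-1}$. A *relation* is any subset of a finite product of sorts. The language of $V$ has a symbol for every relation, every constant, and every function from a finite product of sorts to a sort.

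Choose an ultrafilter $U_n$ on $X_n$ containing $\{s:R\in s\}$ for each relation $R$ on the preceding sorts. For an ultrafilter $U$, the expression $(Us)\,\varphi(s)$ means $\{s:\varphi(s)\}\in U$.

Let $F=\mathbb Q(\sqrt2)\subset\mathbb R$, and order $F\times\mathbb N$ lexicographically. For $i=(q,n)$ take a variable $\xi_i$ of sort $X_n$. For $i_1<\dots<i_k$, with $i_j=(q_j,n_j)$, prescribe
$$
R(\xi_{i_1},\dots,\xi_{i_k})\iff (U_{n_1}s_1)\cdots(U_{n_k}s_k)\,R(s_1,\dots,s_k).
$$
Ultrafilter quantifiers commute with Boolean operations, and vacuous ones can be omitted. So this is a complete type, finitely satisfiable in $V$. Realise it in an elementary extension.

For $J\subseteq F$, let $V_J$ be the substructure generated by the $\xi_i$ with $i\in J\times\mathbb N$, and put $V^*=V_F$. Since all Skolem functions are present, $V\preceq V_J\preceq V^*$. We write $G^*$, $M^*$ and $R^*$ for interpretations in $V^*$.

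For a finite tuple $a$ from $V^*$, its type $\operatorname{tp}(a)=\{R:a\in R^*\}$ is an ultrafilter on a product of sorts. **In Sections 2–4, $a\equiv b$ means $\operatorname{tp}(a)=\operatorname{tp}(b)$.** If $J_1<\dots<J_k$ and $a_j$ is a tuple from $V_{J_j}$, the definition gives
$$
R(a_1,\dots,a_k)\iff(\operatorname{tp}(a_1)\,u_1)\cdots(\operatorname{tp}(a_k)\,u_k)\,R(u_1,\dots,u_k). \tag{2.2}
$$
In particular, the types of the $a_j$ determine their joint type.

**Lemma 2.1.** *If $J$ is a nonempty open interval of $F$, possibly $F$ itself, then $V_J$ is $\aleph_0$-saturated. Every ultrafilter on $G$ is realised in $V_{\{0\}}$.*

*Proof.* Let $a$ be a finite tuple from $V_J$. Let $\Sigma$ be a set of relations in fixed variables $x,y$ such that $\{R(a,y):R\in\Sigma\}$ is finitely satisfiable. Choose $n$ so that the sorts of $x,y$ precede $X_n$. Choose $q\in J$ below the finitely many points of $J$ used to represent $a$.

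For $s\in X_n$, let $f(s,u)$ be some $v$ satisfying $R(u,v)$ for all $R\in s\cap\Sigma$, if one exists, and let it be arbitrary otherwise. For each $s$, such a $v$ exists for $\operatorname{tp}(a)$-almost every $u$. Hence, for every $R\in\Sigma$,
$$(U_ns)(\operatorname{tp}(a)\,u)\,R(u,f(s,u)).$$
By (2.2), the element $f(\xi_{(q,n)},a)$ realises the type. For the last assertion, take $a$ empty and $q=0$. ∎

### 2.2. Minimal ultrafilters

The abstract group $G$ acts by left translation on the compact space of ultrafilters on $G$. Call an ultrafilter *minimal* if it lies in a minimal nonempty closed invariant subset.

**Lemma 2.2.** *Let $p$ be minimal. If $u,v\in G^*$ and $u\equiv v$, there are realisations $x,y,z\in G^*$ of $p$ with*
$$u^{-1}v=xy^{-1}zx^{-1}.$$

*Proof.* By saturation it suffices, for each $A\in p$, to find such $x,y,z$ in $A^*$. Let $Y$ be the minimal set containing $p$. Finitely many translates of the nonempty open set $\{p'\in Y:A\in p'\}$ cover $Y$. Since $wp\in Y$ for all $w\in G$, it follows that $G$ is covered by finitely many sets
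$$B_e=\{w\in G:(ew)^{-1}A\in p\},\qquad e\in G.$$
For $w,w'\in B_e$, choose $x\in A\cap(ew)^{-1}A\cap(ew')^{-1}A$. Put $y=ewx$ and $z=ew'x$. Then $x,y,z\in A$ and $xy^{-1}zx^{-1}=w^{-1}w'$.

As $u\equiv v$, both lie in the same $B_e^*$ for some $e$. The conclusion follows from $V\preceq V^*$. ∎

Fix topological generators $\kappa_1,\dots,\kappa_r$ of $bG$. The map $p\mapsto\lim_p\pi$ is continuous and equivariant. It sends a minimal set onto a nonempty closed subset of $bG$ invariant under the dense subgroup $\pi(G)$, and hence onto $bG$. We may therefore fix minimal ultrafilters $p_1,\dots,p_r$ with $\lim_{p_j}\pi=\kappa_j$.

### 2.3. A countable piece

Extend $\theta$ to tuples $a$ from $M^*$ by
$$\theta(a)=\lim_{u\to\operatorname{tp}(a)}\theta(u).$$
This depends only on $\operatorname{tp}(a)$, and $\theta(wa)=\theta(a)$ for $w\in G^*$.

Given a countable set $\mathcal C$ of functions and constants of $V$, let $N_J$ be the closure of $\{\xi_i:i\in J\times\mathbb N\}$ under $\mathcal C$. Put $N=N_F$, $G^N=G^*\cap N$ and $M^N=M^*\cap N$. We choose $\mathcal C$ with the following properties.

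**(N1)** $\mathcal C$ contains the group operations and the action $G\times M\to M$. For each rational $\varepsilon>0$ it also contains:

- (a) for each $\varphi(x,y)$ in a fixed countable uniformly dense set of $\mathcal L$-formulas, a function $f$ with $\varphi(u,f(u))<\inf_y\varphi(u,y)+\varepsilon$ on $M$;
- (b) for each $n$, a function $f:M^n\times M^n\to G$ with $d(f(u,v)u,v)<\partial(\theta(u),\theta(v))+\varepsilon$.

**(N2)** Let $J$ be $F$ or a nonempty open interval with endpoints in $F$. If $a,b,c$ are tuples from $N_J$ and $a\equiv b$, then $ac\equiv bc'$ for some $c'$ from $N_J$.

**(N3)** $N_{\{0\}}$ contains realisations $g_1,\dots,g_r$ of $p_1,\dots,p_r$. For $p=p_1$ and $u\equiv v$ in $G^N$, the elements $x,y,z$ of Lemma 2.2 can be found in $G^N$.

**(N4)** Let $W$ belong to a fixed countable base of some $S_{2n}$. If there are $n$-tuples $a\equiv b$ from $M^*$ with $\theta(a,b)\in W$, then there are such tuples from $M^N$.

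To obtain $\mathcal C$, start with the functions in (N1) and enlarge the set in $\omega$ steps. At each step there are countably many instances of (N2)–(N4). Each has witnesses in the relevant $V_J$, by Lemma 2.1, Lemma 2.2 or its own hypothesis. These witnesses are values of functions at finitely many $\xi_i$ with $i\in J\times\mathbb N$. Add those functions. The union over all steps works.

## 3. Two elements

Let $H_J$ be the group of permutations of $N_J$ preserving the types of all finite tuples. Put $H=H_F$, with the topology of pointwise convergence. Elements of $H$ commute with the functions in $\mathcal C$. By (N2) and back-and-forth,
$$
a\equiv b\text{ in }N_J\quad\Longrightarrow\quad b\in H_Ja \tag{3.1}
$$
for every $J$ as in (N2).

An order automorphism $\lambda$ of $F$ induces an element of $H$ by $\xi_{(q,n)}\mapsto\xi_{(\lambda q,n)}$. We also call this element $\lambda$. It maps $N_J$ onto $N_{\lambda J}$.

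**Lemma 3.1.** *Let $\mathcal P$ be a partition of $F$ into convex sets, and let $h_J\in H_J$ for $J\in\mathcal P$. There is a unique $h\in H$ extending all the $h_J$.*

*Proof.* By (2.2), the union of the $h_J$ preserves the types of finite tuples. In particular it is a well-defined permutation of $\bigcup_JN_J$. This set generates $N$ under $\mathcal C$, so the permutation extends uniquely by $f(a)\mapsto f(ha)$. ∎

Form the semidirect product $G^N\rtimes H$, in which $hwh^{-1}=h(w)$. Let $\beta,t\in H$ be induced by
$$\beta(q)=\sqrt2\,q,\qquad t(q)=q+1.$$

**Proposition 3.2.** *Let $g\in G^N\cap N_{\{0\}}$. There is $h\in H$ such that, for $\tau=ght$, the group $\langle\beta,\tau\rangle\cap H$ is dense in $H$.*

*Proof.* Enumerate all pairs $a_m\equiv b_m$ of finite tuples from $N$. Choose pairwise disjoint nonempty open intervals $J_m\subset(1,\sqrt2)$ with endpoints in $F$.

The group $\langle\beta,t\rangle$ contains all maps $q\mapsto2^{-k}(q+l)$ with $k,l\in\mathbb Z$. So it has an element $\lambda_m$ that moves both $a_m$ and $b_m$ into $N_{J_m}$. By (3.1), choose $h_m\in H_{J_m}$ with
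$$h_m\lambda_ma_m=\lambda_mb_m.$$

Partition $F$ into the intervals $2^kJ_m$, for $k\in\mathbb Z$ and $m\in\mathbb N$, and the remaining singletons. Apply Lemma 3.1, using $\beta^{2k}h_m\beta^{-2k}$ on $N_{2^kJ_m}$ and the identity for each singleton. The resulting $h$ commutes with $\beta^2$, by uniqueness. It fixes $N_{\{0\}}$ and $N_{(1/\sqrt2,\,1)}$ pointwise. Since $\beta$ also fixes $N_{\{0\}}$ pointwise, $g$ commutes with $\beta$.

Put $\tau=ght$ and $\Gamma=\langle\beta,\tau\rangle$. Since $gh$ commutes with $\beta^2$,
$$\tau^{-1}\beta^2\tau\beta^{-2}=t^{-1}\beta^2t\beta^{-2}=t.$$
The last equality is the computation $2(q/2+1)-1=q+1$. Thus $\Gamma$ contains $t$ and $gh$. It therefore contains
$$h'=\beta(gh)^{-1}\beta^{-1}(gh)=\beta h^{-1}\beta^{-1}h\in H.$$
As $\beta^{-1}J_m\subset(1/\sqrt2,1)$, the element $h'$ agrees with $h_m$ on $N_{J_m}$. Hence $\lambda_m^{-1}h'\lambda_m\in\Gamma\cap H$ sends $a_m$ to $b_m$. This holds for every $m$, so $\Gamma\cap H$ is dense in $H$. ∎

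## 4. Proof of Theorem A

**Step 1: a new copy of $M$.** Interpret $d$ and each predicate $P\in\mathcal L$ on $M^N$ by $P(a)=\lim_{u\to\operatorname{tp}(a)}P^M(u)$. Identify points at distance zero and complete. This gives a separable $\mathcal L$-structure $\widehat M$. Induction on formulas, using (N1)(a) at the quantifier step, shows that
$$\varphi^{\widehat M}(a)=\lim_{u\to\operatorname{tp}(a)}\varphi^M(u)$$
for tuples $a$ from $M^N$. So $\theta(a)$ is the $\mathcal L$-type of $a$ in $\widehat M$, and $\widehat M\models\operatorname{Th}(M)$. By categoricity, $\widehat M\cong M$. It suffices to generate $\widehat G=\operatorname{Aut}(\widehat M)$.

The action of $G^N\rtimes H$ on $M^N$ preserves $\theta$. It therefore induces a homomorphism into $\widehat G$, whose restriction to $H$ is continuous. We use the same letters for elements and their images.

The image of $G^N$ is dense. Indeed, take $x\in\widehat G$, a tuple $a$ from $M^N$, and a rational $\varepsilon>0$. Choose $b$ from $M^N$ with $d(xa,b)<\varepsilon$, so that $\partial(\theta(a),\theta(b))<\varepsilon$. Put $w=f(a,b)$, with $f$ from (N1)(b). Taking limits and using continuity of $\partial$ gives $d(wa,b)<2\varepsilon$. Hence $d(wa,xa)<3\varepsilon$.

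**Step 2: a normal subgroup.** Apply Proposition 3.2 to $g_1$, obtaining $\tau=g_1ht$. Let
$$\Delta=\overline{\langle\beta,\tau,g_2,\dots,g_r\rangle}\le\widehat G.$$
We will show that $\Delta=\widehat G$.

By Proposition 3.2, $\Delta$ contains $H$, and hence $g_1$. By (3.1), it contains every realisation of $p_1$ in $N$. By (N3), it contains $u^{-1}v$ whenever $u\equiv v$ in $G^N$. For $w\in G^N$ and $k\in H$ it therefore contains
$$w^{-1}kw=\big(w^{-1}k(w)\big)\,k.$$
Let $L\le\Delta$ be the closed subgroup generated by all these conjugates. Its normaliser is closed and contains $G^N$. Thus $L$ is normal in $\widehat G$.

**Step 3: compactness modulo $L$.** Fix $n$. For $a,b\in\widehat M^n$, put
$$\rho(a,b)=\inf_{l\in L}d(la,b).$$
This is a pseudometric with $\rho\le d$, and it is $\widehat G$-invariant because $L$ is normal. By (2.1), applied in $\widehat M$,
$$|\rho(a,b)-\rho(a',b')|\le2\,\partial(\theta(a,b),\theta(a',b')).$$
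So $\rho=\psi\circ\theta$ for a continuous function $\psi$ on $S_{2n}$. Since $M\cong\widehat M$, the formula $\rho_0=\psi\circ\theta$ defines a $G$-invariant pseudometric on the original $M^n$, with $\rho_0\le d$.

We claim that $(M^n,\rho_0)$ is totally bounded. Otherwise there are $\varepsilon>0$ and an infinite $\varepsilon$-separated set. Given finitely many subsets of $M^n$, two members of this set belong to exactly the same ones. By saturation, there are $a\equiv b$ in $(M^*)^n$ satisfying the relation "$\rho_0(x,y)\ge\varepsilon$". Then $\psi(\theta(a,b))\ge\varepsilon$. By (N4), there are $a'\equiv b'$ in $(M^N)^n$ with $\rho(a',b')>0$. But $b'\in Ha'$ by (3.1), and $L$ contains $H$. Thus $\rho(a',b')=0$, a contradiction.

**Step 4: the compact part.** Let $(Z,d_Z)$ be the metric completion of $(M^n,\rho_0)$, and write $[u]$ for the image of $u\in M^n$. The space $Z$ is compact. Since $\rho_0\le d$, the action of $G$ gives a continuous homomorphism into the compact group $\operatorname{Iso}(Z)$. This homomorphism factors through $bG$.

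For $a\in(M^N)^n$ and $w\in G^N$, define
$$z(a)=\lim_{u\to\operatorname{tp}(a)}[u]\in Z,\qquad\bar\pi(w)=\lim_{x\to\operatorname{tp}(w)}\pi(x)\in bG.$$
By continuity, $\bar\pi$ is a homomorphism, and
$$z(wa)=\bar\pi(w)z(a),\qquad d_Z(z(a),z(b))=\psi(\theta(a,b))=\rho(a,b).$$
Also $\bar\pi(g_j)=\kappa_j$.

Fix $w\in G^N$, $a\in(M^N)^n$ and $\varepsilon>0$. Since the $\kappa_j$ generate a dense subgroup of $bG$, some $w'\in\langle g_1,\dots,g_r\rangle$ satisfies
$$\rho(w'a,wa)=d_Z\big(\bar\pi(w')z(a),\bar\pi(w)z(a)\big)<\varepsilon.$$
So $d(lw'a,wa)<\varepsilon$ for some $l\in L$, and $lw'\in\Delta$. As $n$, $a$ and $\varepsilon$ were arbitrary, $w\in\Delta$. Thus $\Delta$ contains the dense image of $G^N$, and $\Delta=\widehat G$. ∎

## 5. Proof of Theorem B

A *meet-tree* is a partial order in which every set $\{s:s\le t\}$ is a chain and any two elements have a greatest lower bound $s\wedge t$.

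**Lemma 5.1.** *Let a non-discrete Polish group $K$ act by automorphisms on a nonempty meet-tree, with open point stabilisers. If $K$ has a cyclically dense conjugacy class, then it preserves a nonempty chain.*

*Proof.* Let the elements $g_n=\sigma^{-n}g\sigma^n$ be dense. Since $K$ has no isolated points, every nonempty open set contains $g_n$ for infinitely many $n$.

Pick a node $a$ and put $m=a\wedge\sigma a$. Both $m$ and $\sigma m$ lie below $\sigma a$, so they are comparable. Replacing $\sigma$ by its inverse if necessary, assume $m\le\sigma m$. Put $m_n=\sigma^nm$ and
$$B=\{x:x\le m_n\text{ for some }n\}.$$
This is a chain, and its setwise stabiliser $U$ is closed and contains $\sigma$. It suffices to show that some $g_n$ lies in $U$. Then all of them do, and $U=K$.

The set $D=\{n:g_nm=m\}=\{n:gm_n=m_n\}$ is infinite. If it is unbounded above, then $gB=B$ and we are done.

Otherwise fix $n_0\in D$, and let $k\in K_m$ and $x\in B$. Infinitely many $g_n$ agree with $k$ on $m$ and $x$. Their indices lie in $D$, so they are unbounded below. Choose one with $x\le m_{n_0-n}$. As $g_n$ fixes $m_{n_0-n}$, we get $kx=g_nx\le m_{n_0-n}$, so $kx\in B$. Thus the group $K_m$ preserves $B$, and $g_{n_0}\in U$. ∎

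We now construct infinitely many trees over one linear order, so that chains in different trees define different subsets of that order.

### The amalgamation class

A *levelled tree* over a linear order $P$ is a possibly empty meet-tree $T$ with a map $\ell:T\to P$ that sends each $\{s:s\le t\}$ isomorphically onto $\{l:l\le\ell(t)\}$. Write $t|l$ for the node below $t$ at level $\min(l,\ell(t))$.

Let $\mathcal K$ consist of the finite many-sorted structures with:

- a set $X$ and a linear order $P$;
- for each $n\ge1$, a levelled tree $T_n$ over $P$, with each node coloured red or blue;
- for each $n\ge1$, a map $e_n$ from the injective $n$-tuples of $X$ to $T_n$.

All but finitely many sorts are empty. Substructures must be closed under $\wedge$, $\ell$, $|$ and the $e_n$. The class is hereditary and has countably many isomorphism types.

**Lemma 5.2.** *The class $\mathcal K$ has amalgamation, including over the empty structure.*

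*Proof.* For finite linear orders $P\subseteq P'$ and a levelled tree $T$ over $P$, define
$$T[P']=\{(t,l)\in T\times P':\ell(t)\text{ is the least element of }P\text{ that is}\ge l\},$$
ordered coordinatewise. This is a levelled tree over $P'$, and $t\mapsto(t,\ell(t))$ preserves meets and restrictions.

If $(P,T)$ is a substructure of $(P',T')$, the map $(t,l)\mapsto t|l$ identifies $T[P']$ with the downward closure of $T$ in $T'$. For injectivity, note that distinct nodes $(t,l)$ and $(t',l)$ have $\ell(t\wedge t')\in P$ and $\ell(t\wedge t')<\ell(t)$. Hence $\ell(t\wedge t')<l$.

Now let $A\subseteq B,C$ in $\mathcal K$. Amalgamate $P^B$ and $P^C$ disjointly over $P^A$ and add a new least element, obtaining $P'$. For each $n$, glue $T_n^B[P']$ and $T_n^C[P']$ along their common downward closed subtree $T_n^A[P']$. If this subtree is empty and both trees are nonempty, identify their roots instead.

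The result is a levelled tree into which $T_n^B$ and $T_n^C$ embed. Their images intersect only in $T_n^A$, since a common node has its level in $P^A$. So their colourings are compatible. Colour the remaining nodes arbitrarily.

Finally, amalgamate the sets $X$ disjointly and define each $e_n$ arbitrarily on new tuples. If a value is needed and $T_n$ is empty, first give it a root. ∎

Fraïssé's construction, which applies equally with many sorts and partial functions, gives a countable homogeneous limit $(X,P,(T_n)_n)$. Its extension property gives:

1. $X$ is infinite, each $e_n$ is onto $T_n$, and $\ell:T_1\to P$ is onto.
2. If $s\in T_m$ and $t\in T_n$ with $m\ne n$, there is $l<\ell(s),\ell(t)$ such that $s|l$ is red and $t|l$ is blue.

For (1), extend a finite substructure by new points of $X$, or by a branch of $T_1$. For (2), add a new least level and colour the new roots as required.

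The substructure generated by $k$ points of $X$ has size bounded in terms of $k$. Indeed, only $T_1,\dots,T_k$ are involved. One takes the values of the $e_n$, their pairwise meets, the levels of these nodes, and the restrictions of these nodes to those levels. The resulting set is closed under all operations. Consequently, the automorphism group of the limit has finitely many orbits on each $X^k$.

Let $M$ be the structure on $X$ whose relations are these orbits. It is ω-categorical. By (1), it interprets $P$ and each $T_n$, with all the structure above, without parameters.

### No good expansion

Let $M^+$ be an ω-categorical expansion of $M$, and put $K=\operatorname{Aut}(M^+)$. This group is non-discrete and acts on each $T_n$ with open stabilisers. Suppose that it has a cyclically dense conjugacy class.

By Lemma 5.1, each $T_n$ contains a nonempty $K$-invariant chain $B_n$, which we may take downward closed. The sets
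$$Y_n=\{\ell(t):t\in B_n\text{ is red}\}\subseteq P$$
are $K$-invariant. For $m\ne n$, apply (2) to nodes $s\in B_m$ and $t\in B_n$. The resulting level lies in $Y_m\setminus Y_n$, since a chain has at most one node at each level.

So $P$ has infinitely many $K$-invariant subsets. But $P$ is an equivariant image of $X$, on which $K$ has finitely many orbits. This is a contradiction.

The assertion about CIRs follows from result 1 of [KS] quoted in the introduction, after making $M^+$ ultrahomogeneous by naming its orbits. ∎

## 6. Proof of Theorem C

### The structure

Consider the finite meet-trees in which every node has at most two immediate successors. They form a Fraïssé class, as follows.

An extension of a nonempty tree $A$ is obtained by inserting nodes on its edges or below its root, and then attaching trees at vacant successor positions. To amalgamate two extensions, concatenate the inserted chains, keeping their attached trees. If both extensions use the same vacant position at a node of $A$, put the two attached trees above a new common root in that position. For joint embedding, put two trees above a new root.

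Let $T$ be the limit. A *cone* at $a$ is a class of the equivalence relation $x\wedge y>a$ on $\{x:x>a\}$. Every node of $T$ has exactly two cones.

Let $R(x,y,z)$ mean $x\wedge y\le z$. The meet-tree generated by a finite set consists of its pairwise meets, and
$$x\wedge y\le z\wedge w\iff R(x,y,z)\text{ and }R(x,y,w).$$
So every finite partial isomorphism of $(T,R)$ extends to an isomorphism of the generated meet-trees. Hence $(T,R)$ is homogeneous, with the same automorphisms as the meet-tree $T$.

### Independence produces chains

Suppose that an ω-categorical Fraïssé expansion of $T$ has a local SWIR, and let $K$ be its automorphism group. For finite tuples, write $b\perp_a c$ when the generated substructures are independent. Write $b\equiv_a b'$ when $b'\in K_ab$. We use the following properties over nonempty bases [KSW, §2.1].

- *Invariance and monotonicity:* $\perp$ is $K$-invariant and passes to subtuples on either side.
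- *Existence:* given $a,b,c$, there are $b'\equiv_a b$ and $c'\equiv_a c$ with $b'\perp_a c$ and $b\perp_a c'$.
- *Stationarity:* if $b\perp_a c$, $b'\perp_a c'$, $b\equiv_a b'$ and $c\equiv_a c'$, then $bc\equiv_a b'c'$.
- *Transitivity:* $b\perp_a c$ and $b\perp_{ac}e$ imply $b\perp_a ce$. Likewise, $b\perp_a c$ and $e\perp_{ab}c$ imply $be\perp_a c$.

**Lemma 6.1.** *Every cone $C$ at a node $a$ contains a nonempty $K_a$-invariant chain.*

*Proof.* Fix $x_1\in C$ and let $O=K_ax_1$. By stationarity,
$$\Omega=\{(y,z)\in O^2:y\perp_a z\}$$
is a single $K_a$-orbit. We show that $B=\{y\wedge z:(y,z)\in\Omega\}$ is the required chain.

Choose $x_0,x_2\in O$ with $x_0\perp_a x_1$ and $x_1\perp_a x_2$. After moving $x_2$ over $ax_1$, we may also assume $x_0\perp_{ax_1}x_2$. Transitivity gives
$$x_0\perp_a x_1x_2\qquad\text{and}\qquad x_0x_1\perp_a x_2.$$
Thus $(x_i,x_j)\in\Omega$ whenever $i<j$. Two of the three points lie in the same cone at $a$. Therefore every element of $B$ is strictly above $a$.

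The nodes $x_0\wedge x_1$ and $x_1\wedge x_2$ are comparable, so either $x_0\wedge x_1\le x_2$ or $x_1\wedge x_2\le x_0$. Let $(y,z),(y',z')\in\Omega$.

In the first case, choose $w\in O$ with $yzy'z'\perp_a w$. By stationarity, both $(y,z,w)$ and $(y',z',w)$ are conjugate over $a$ to $(x_0,x_1,x_2)$. Hence $y\wedge z$ and $y'\wedge z'$ lie below $w$ and are comparable. In the second case, choose $w\in O$ with $w\perp_a yzy'z'$, and argue in the same way with $(w,y,z)$ and $(w,y',z')$.

So $B$ is a chain above $a$, and therefore lies in one cone. That cone is $C$, because $x_0\wedge x_1\le x_1$. ∎

### The contradiction

Start with any node $a_0$ and a cone $C_0$ at $a_0$. Given $a_i$ and $C_i$, let $B_i\subseteq C_i$ be a nonempty $K_{a_i}$-invariant chain, and pick $a_{i+1}\in B_i$. The chain $B_i$ meets at most one cone at $a_{i+1}$. Let $C_{i+1}$ be a cone at $a_{i+1}$ that it misses. Then $a_0<a_1<\cdots$ and $C_0\supset C_1\supset\cdots$.

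Fix $n$ and $x\in C_n$. For each $i<n$ we have $x\in C_{i+1}$, so
$$a_{i+1}=\max\{b\in B_i:b\le x\}.$$
An element of $K$ fixing $a_i$ and $x$ must therefore fix $a_{i+1}$. Consequently, the definable closure of $\{a_0,x\}$ contains $a_0,\dots,a_n$.

Here $n$ is arbitrary, whereas definable closures of pairs have bounded size in an ω-categorical structure. This contradiction proves Theorem C. ∎
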